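\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title[The equation of string oscillation: a short proof]
{Separately twice differentiable solutions of the equation of string
oscillation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short self-contained proof of the theorem of Banakh and Mykhaylyuk:
if a function $f:\mathbb R^2\to\mathbb R$ is twice differentiable in each
variable and $f''_{xx}=f''_{yy}$ everywhere, then
$f(x,y)=\varphi(x+y)+\psi(x-y)$ with twice differentiable $\varphi$ and $\psi$.
\end{abstract}
\maketitle

\section{Introduction}

A function $f:\mathbb R^2\to\mathbb R$ is called {\it separately (twice)
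differentiable} if all its sections $f(\cdot,y)$ and $f(x,\cdot)$ are (twice)
differentiable. Such a function need not be continuous, or even locally
bounded.

The study of partial differential equations in these classes goes back to
R.~Baire \cite{Baire}. He showed that a continuous separately differentiable
solution of $f'_x+f'_y=0$ depends only on $x-y$, and asked whether continuity
is needed; see also P.~Chernoff and H.~Royden \cite{CR}. V.~Maslyuchenko and
V.~Mykhaylyuk \cite{MM} proved that it is not. From this they derived
d'Alembert's formula for the equation of string oscillation
\begin{equation}\label{wave}
f''_{xx}=f''_{yy}
\end{equation}
under the extra assumption that the mixed derivatives $f''_{xy}$ and $f''_{yx}$
exist and coincide. They left the general case open.

\begin{question}\label{q}\cite[Question 6.3]{MM}
Is every separately twice differentiable solution $f:\mathbb R^2\to\mathbb R$
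of \eqref{wave} of the form
\begin{equation}\label{dal}
f(x,y)=\varphi(x+y)+\psi(x-y),
\end{equation}
where $\varphi,\psi:\mathbb R\to\mathbb R$ are twice differentiable?
\end{question}

T.~Banakh and V.~Mykhaylyuk \cite[Theorem 6.3]{BM} gave the affirmative answer,
and we know of no other proof. Their argument uses two semicontinuous auxiliary
functions, the theory of pointwise changeable mappings, and the solution of
Baire's problem from \cite{MM}. Its core \cite[Lemmas 5.1--5.4, Theorem 5.5,
Corollary 5.6]{BM} is an analysis of the boundary of a region where $f'_x-f'_y$
is continuous, and further category arguments are then needed to finish.

In this paper the answer to Question~\ref{q} (Theorem~\ref{main}) is obtained
from calculus, a basic property of outer measure, and one application of the
Baire category theorem. Two observations shorten the proof. First, on a segment
parallel to $(1,1)$ the values of $f'_x-f'_y$ form a null set
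(Proposition~\ref{null}). This follows directly from Taylor's formula and
replaces the auxiliary functions and pointwise changeability. Second, if the
first derivatives of a solution are continuous inside a square whose sides are
parallel to the {\it coordinate axes}, then they are continuous on the closed
square (Lemma~\ref{square}). So we can slide a small square along a
characteristic until it touches the set of singularities, and the shape of that
set plays no role (Lemma~\ref{slide}).

Several ideas are borrowed, although no result of the papers above is used. The
functions $f'_x\pm f'_y$ and the comparison of Taylor expansions at two points
of a characteristic come from \cite[Theorem 3.2]{BM}; we combine them with the
covering estimate familiar from Sard's lemma. Proposition~\ref{baire} is
essentially \cite[Theorem 4.1]{BM}, and its proof uses difference quotients in
Baire's manner (see \cite[Section 2]{MM}). Applying the category theorem to the
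set of singularities is a classical scheme, known for instance from the
Looman--Menchoff theorem \cite{Saks}. Prolonging a region along a characteristic
and passing to its boundary by separate continuity occurs, for regions of other
shapes, in \cite[Lemma 4.2, Theorem 4.3]{MM} and \cite[Lemma 5.1]{BM}. Finally,
Lemma~\ref{diff} is a variant of \cite[Theorem 5.8]{BM} and is related to the
difference properties of N.~G.~de~Bruijn \cite{dB}; we prove it by the standard
device of touching a graph with parabolas.

\section{Solutions with continuous partial derivatives}

We begin with the case where the first derivatives are continuous. From now on a
{\it solution} is a separately twice differentiable function
$f:\mathbb R^2\to\mathbb R$ satisfying \eqref{wave} at every point, and
$$
\nabla f=(f'_x,f'_y),\qquad g=f'_x-f'_y,\qquad h=f'_x+f'_y .
$$
A function is {\it continuous on a set} if its restriction to that set is
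continuous. A closed segment is {\it ascending} if it is parallel to $(1,1)$,
and {\it descending} if it is parallel to $(1,-1)$. A {\it square} is always
closed and has sides parallel to the coordinate axes.

Translations and homotheties of the plane take solutions to solutions. So does
the reflection $(x,y)\mapsto(x,-y)$, which interchanges $g$ with $h$ and
ascending segments with descending ones. Hence every statement about $g$ on
ascending segments also holds for $h$ on descending segments.

\begin{proposition}\label{null}
If $f$ is a solution and $L$ is an ascending segment, then $g(L)$ has Lebesgue
measure zero. In particular, if $g$ is continuous on $L$, then it is constant
on $L$.
\end{proposition}

\begin{proof}
We may assume that $L=\{(x,x):0\le x\le1\}$. For $z\ne x$ put
$$
Q(x,z)=\frac{f(z,x)-f(x,z)}{z-x},
$$
so that $Q(x,z)=Q(z,x)$. Fix $x$ and expand $f(z,x)$ and $f(x,z)$ at $z=x$ by
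Taylor's formula with Peano's remainder. The quadratic terms cancel by
\eqref{wave}, and we get
$$
Q(x,z)=g(x,x)+o(|z-x|)\quad\text{as } z\to x .
$$
Given $\varepsilon>0$, let $A_n$ be the set of all $x\in[0,1]$ such that
$$
|Q(x,z)-g(x,x)|\le\varepsilon|z-x|\quad\text{whenever } 0<|z-x|\le 1/n .
$$
The sets $A_n$ increase to $[0,1]$, so the sets $B_n=\{g(x,x):x\in A_n\}$
increase to $g(L)$. If $x,z\in A_n$ and $|z-x|\le1/n$, then the symmetry of $Q$
gives $|g(x,x)-g(z,z)|\le2\varepsilon/n$. Cutting $[0,1]$ into $n$ equal parts,
we see that $B_n$ is a union of $n$ sets of diameter at most $2\varepsilon/n$.
Thus its outer measure satisfies $m^*(B_n)\le2\varepsilon$. Lebesgue outer
measure is continuous along increasing sequences of arbitrary sets, so
$m^*(g(L))=\lim_n m^*(B_n)\le2\varepsilon$. Hence $g(L)$ is null. If $g$ is
continuous on $L$, then $g(L)$ is also connected, and so it is a single point.
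\end{proof}

\begin{corollary}\label{c1}
If $f$ is a solution and $\nabla f$ is continuous on an open convex set $U$,
then \eqref{dal} holds on $U$ with continuously differentiable functions
$\varphi$ and $\psi$, defined on the open intervals $\{x+y:(x,y)\in U\}$ and
$\{x-y:(x,y)\in U\}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{null}, on $U$ we have $h(x,y)=2\alpha(x+y)$ and
$g(x,y)=2\beta(x-y)$ for some functions $\alpha$ and $\beta$, which are
continuous because $h$ and $g$ are. Let $\varphi$ and $\psi$ be their
primitives. Both partial derivatives of $f(x,y)-\varphi(x+y)-\psi(x-y)$ vanish
on $U$. So this function is a constant, which we add to $\varphi$.
\end{proof}

\begin{lemma}\label{square}
If $f$ is a solution and $\nabla f$ is continuous on the interior of a square
$S$, then $\nabla f$ is continuous on $S$.
\end{lemma}

\begin{proof}
We may assume that $S=[0,1]^2$. By Corollary~\ref{c1}, formula \eqref{dal} holds
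in the interior of $S$ with $\varphi\in C^1(0,2)$ and $\psi\in C^1(-1,1)$. A
boundary point $(x,y)$ which is not a vertex satisfies $0<x+y<2$ and
$-1<x-y<1$, and it can be approached from the interior horizontally or
vertically. By separate continuity, \eqref{dal} holds at such points too. In
particular,
$$
f(x,0)=\varphi(x)+\psi(x),\qquad f(x,1)=\varphi(x+1)+\psi(x-1)\qquad(0<x<1).
$$
The left-hand sides belong to $C^1[0,1]$. Near $x=0$ we solve the first identity
for $\varphi(x)$ and the second for $\psi(x-1)$. Near $x=1$ we solve the first
for $\psi(x)$ and the second for $\varphi(x+1)$. In each of these four cases the
argument of the other summand stays near an interior point of its domain.
Therefore $\varphi$ and $\psi$ extend to functions in $C^1[0,2]$ and
$C^1[-1,1]$, and \eqref{dal} holds on all of $S$, including the vertices.

Every point of $S$ lies on a horizontal and on a vertical segment of length $1$
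contained in $S$. Differentiating \eqref{dal} along these segments (one-sidedly
at their ends), we obtain
$$
f'_x(x,y)=\varphi'(x+y)+\psi'(x-y),\qquad f'_y(x,y)=\varphi'(x+y)-\psi'(x-y)
$$
everywhere on $S$. These functions are continuous on $S$.
\end{proof}

\section{Restrictions of partial derivatives to closed sets}

This section contains the only category argument of the paper. It does not
involve equation \eqref{wave}.

\begin{proposition}\label{baire}
Let $f:\mathbb R^2\to\mathbb R$ be separately twice differentiable and let
$E\subseteq\mathbb R^2$ be a nonempty closed set. Then there is an open set $U$
such that $E\cap U\ne\emptyset$ and $\nabla f$ is continuous on $E\cap U$.
\end{proposition}

\begin{proof}
Put $D(a,b,y)=(f(b,y)-f(a,y))/(b-a)$. Let $F_n$ be the set of all points
$p=(x,y)$ such that
\begin{equation}\label{Fn}
|D(a,b,y)-f'_x(p)|\le n(b-a)\quad\text{whenever } a<x<b \text{ and } b-a<1/n .
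\end{equation}
Since $f(x+t,y)=f(p)+f'_x(p)t+O(t^2)$ as $t\to0$ for each $p$, the sets $F_n$
increase to $\mathbb R^2$.

We claim that $F_n$ is closed and $f'_x$ is continuous on it. Let points
$p_k=(x_k,y_k)\in F_n$ converge to $p=(x,y)$, and fix $a<x<b$ with $b-a<1/n$.
Then $a<x_k<b$ for large $k$, and $D(a,b,y_k)\to D(a,b,y)$ because $f$ is
continuous in the second variable. Hence
$$
\limsup_{k\to\infty}|D(a,b,y)-f'_x(p_k)|\le n(b-a).
$$
As $a\uparrow x$ and $b\downarrow x$ we have $D(a,b,y)\to f'_x(p)$, and it
follows that $f'_x(p_k)\to f'_x(p)$. The last display now becomes \eqref{Fn}, so
$p\in F_n$. This proves the claim.

Interchanging the variables, we get closed sets $G_n$ which increase to
$\mathbb R^2$ and on each of which $f'_y$ is continuous. By the Baire category
theorem, one of the closed sets $E\cap F_n\cap G_n$ has nonempty interior
in $E$.
\end{proof}

\section{Auxiliary propositions}

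Two more lemmas are needed. The first carries the value of $g$ along a
characteristic up to the first singular point.

\begin{lemma}\label{slide}
Let $f$ be a solution and let $E$ be a closed set such that $\nabla f$ is
continuous on $\mathbb R^2\setminus E$. Let $[q,p]$ be an ascending segment with
$[q,p]\cap E=\{p\}$. If $g|_E$ is continuous at $p$, then $g(q)=g(p)$.
\end{lemma}

\begin{proof}
We may assume that $q\ne p$. Put $e=p-q$, and let $S$ be the square with centre
$q$ and side $r$, where $r>0$ is so small that $S\cap E=\emptyset$. The set of
all $t\in[0,1]$ for which $S+te$ meets $E$ is closed, contains $1$, and does not
contain $0$. Let $\tau>0$ be its least element, and choose $q_r\in S$ such that
$p_r=q_r+\tau e\in E$.

Let $z$ be an interior point of $S$. Every point of the segment $[z,z+\tau e]$,
including $z+\tau e$, belongs to $S+te$ for some $t\in[0,\tau)$. So this segment
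misses $E$, and Proposition~\ref{null} gives $g(z+\tau e)=g(z)$. We have also
shown that the interior of $S+\tau e$ misses $E$. By Lemma~\ref{square}, $g$ is
continuous on $S+\tau e$, as it is on $S$. Letting $z\to q_r$, we obtain
$$
g(p_r)=g(q_r).
$$

Now let $r\to0$. Then $q_r\to q\notin E$, so $g(q_r)\to g(q)$. The points $p_r$
belong to $E$ and lie within distance $r$ of $[q,p]$, so all their cluster
points are in $[q,p]\cap E=\{p\}$. Thus $p_r\to p$ and $g(p_r)\to g(p)$.
\end{proof}

The second lemma deduces the regularity of two travelling waves from that of
their sum.

\begin{lemma}\label{diff}
Let $I,J$ be nonempty open intervals, and let $\alpha:I\to\mathbb R$ and
$\beta:J\to\mathbb R$ be such that the function
$t\mapsto\alpha(u+t)+\beta(v+t)$ is differentiable at $t=0$ for all $u\in I$ and
$v\in J$. If $\alpha$ is continuous on some nondegenerate interval, then
$\alpha$ and $\beta$ are differentiable everywhere.
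\end{lemma}

\begin{proof}
It is enough to find one point where $\alpha$ is differentiable. Indeed, the
hypothesis then shows that $\beta$ is differentiable at every $v\in J$, and in
turn that $\alpha$ is differentiable at every $u\in I$.

After a translation, $\alpha$ is continuous on some $[-r,r]\subseteq I$. Choose
$K$ with $Kr^2>|\alpha(\pm r)-\alpha(0)|$. On $[-r,r]$ the function
$A(u)=\alpha(u)-Ku^2$ attains its maximum at an interior point $a$, and
$B(u)=\alpha(u)+Ku^2$ attains its minimum at an interior point $b$. Put
$R(t)=B(b+t)-A(a+t)$. For small $|t|$ we have
$$
0\le B(b+t)-B(b)\le R(t)-R(0).
$$
Applying the hypothesis to the pairs $(b,v)$ and $(a,v)$ and subtracting, we see
that $R$ is differentiable at $0$. It has a local minimum there, so
$R(t)-R(0)=o(t)$. Hence $B$, and therefore $\alpha$, is differentiable at $b$.
\end{proof}

\section{Main result}

We can now prove the theorem of Banakh and Mykhaylyuk.

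\begin{theorem}\label{main}
If $f:\mathbb R^2\to\mathbb R$ is separately twice differentiable and
$f''_{xx}=f''_{yy}$ at every point, then $f(x,y)=\varphi(x+y)+\psi(x-y)$ on
$\mathbb R^2$ for some twice differentiable functions
$\varphi,\psi:\mathbb R\to\mathbb R$.
\end{theorem}

\begin{proof}
Let $E$ be the closure of the set of discontinuity points of $\nabla f$, and
suppose that $E\ne\emptyset$. By Proposition~\ref{baire}, there is an open set
$U$ meeting $E$ such that $\nabla f$ is continuous on $E\cap U$. Shrinking $U$,
we may assume that
$$
U=\{(x,y):x+y\in I,\ x-y\in J\}
$$
for some open intervals $I$ and $J$. As $U$ is open and meets $E$, it contains a
discontinuity point of $\nabla f$. In particular, $U\not\subseteq E$.

Let $L\subseteq U$ be an ascending segment. We show that $g|_L$ is continuous at
every point $p\in L$. This is clear if $p\notin E$, so let $p\in E$. For
$q\in L$, denote by $q^*$ the point of $[q,p]\cap E$ nearest to $q$.
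Lemma~\ref{slide}, applied to $[q,q^*]$, gives $g(q)=g(q^*)$. If $q\to p$ along
$L$, then $q^*\to p$ within $E\cap U$, and hence $g(q)=g(q^*)\to g(p)$.

By Proposition~\ref{null}, $g$ is therefore constant on every ascending segment
in $U$. By symmetry, $h$ is constant on every descending segment in $U$. So
there are functions $\alpha:I\to\mathbb R$ and $\beta:J\to\mathbb R$ such that
$$
h(x,y)=2\alpha(x+y),\qquad g(x,y)=2\beta(x-y)\qquad\text{on } U .
$$
The function $f'_x(x,y)=\alpha(x+y)+\beta(x-y)$ is differentiable in $x$.
Moreover, $\alpha$ is continuous on some interval, because $h$ is continuous on
the nonempty open set $U\setminus E$. By Lemma~\ref{diff}, $\alpha$ and $\beta$
are differentiable. Then $\nabla f$ is continuous on $U$, a contradiction.

Thus $\nabla f$ is continuous on $\mathbb R^2$, and Corollary~\ref{c1} gives
\eqref{dal} with $\varphi,\psi\in C^1(\mathbb R)$. Since
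$f'_x(x,y)=\varphi'(x+y)+\psi'(x-y)$ is differentiable in $x$, Lemma~\ref{diff}
shows that $\varphi'$ and $\psi'$ are differentiable.
\end{proof}

\end{document}
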